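\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Hn}{\mathcal{H}^{n}}
\newcommand{\e}{\mathbf{e}}

\begin{document}
\title[On exterior minimal graphs]{On the asymptotic behavior of exterior minimal graphs and the exterior Dirichlet problem in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a solution $u$ of the minimal surface equation outside a compact subset of $\R^n$, $n\ge3$, with $|\nabla u|=O(|x|^\kappa)$ for some $0\le\kappa<(n-2)/2$, we prove that $u$ stays at bounded distance from an entire solution $U$ and that $u-U\to0$ in the mean. If the tangent cylinders at infinity are built on cones with smooth links, which is no restriction for $n\le8$, then
\[
u(x)-U(x)=O(|x|^{2\kappa+2-n}).
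\]
This carries the theorems of Bers and Simon on exterior solutions to the dimensions where Bernstein's theorem fails.

Conversely, every entire solution $U$ with this growth determines, for any exterior domain and any continuous boundary data, a foliation by generalized solutions asymptotic to $U+c$, $c\in\R$. The leaves attaining the data correspond to a compact, possibly empty, interval. For $3\le n\le7$ we obtain all solutions in this way and show that the classical ones form a compact set. In every dimension, an open dense set of boundary data admits no classical solution. These results answer the questions left open by Aiolfi, Bustos and Ripoll.
\end{abstract}
\maketitle

\section{Introduction}

By an exterior domain we mean a connected open set $\Omega\subset\R^n$ of class $C^2$ whose complement is compact and nonempty. Given $\varphi\in C^0(\partial\Omega)$, the exterior Dirichlet problem (EDP) for the minimal surface equation is
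\begin{equation}\label{EDP}
\left\{
\begin{array}{l}
\mathcal M(u):=\operatorname{div}\dfrac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0,\quad u\in C^2(\Omega)\cap C^0(\overline\Omega),\\[2mm]
u|_{\partial\Omega}=\varphi .
\end{array}\right.
\end{equation}
Nothing is imposed at infinity. One therefore wants to know how a solution can behave there, which behaviors are compatible with $\varphi$, and how the corresponding graphs are arranged in $\R^{n+1}$.

For $n=2$, L. Bers \cite{B} proved that the gradient of any solution has a limit at infinity. R. Osserman \cite{O} found data with no bounded solution, and N. Kutev and F. Tomi \cite{KT1,KT2} found data with no solution of any kind. Existence theorems for small data are given in \cite{KT2,RT}. R. Krust \cite{Kr} showed that two solutions with the same limit normal are joined by a foliation.

L. Simon \cite{Si1} extended Bers' theorem to $3\le n\le7$. By the expansion of R. Schoen \cite{S}, every solution in these dimensions is then asymptotic to an affine function. Such ends are well understood near infinity (see Q. Han and J.-Y. Hung \cite{HH}), and E. Kuwert \cite{K} proved Krust's theorem for them in all dimensions. A. Aiolfi, D. Bustos and J. Ripoll \cite{ABR} constructed the foliation when $\varphi=0$ and the end is horizontal. They left open the case of general data, expected that some data would admit no solution, and asked whether their extreme leaf is continuous up to the boundary.

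For $n\ge8$ affine functions cannot be the only models at infinity, because of the nonlinear entire solutions of E. Bombieri, E. De Giorgi and E. Giusti \cite{BDG} and of Simon \cite{Si3}. Simon described the tangent cones and the growth of ends with unbounded gradient in \cite{Si1,Si3}. To our knowledge it was not known whether such an end must stay close to an entire graph, nor whether the EDP can be solved with $u-U\to0$ for a prescribed nonlinear entire solution $U$.

In this paper we show that entire solutions are the models at infinity for all ends of \emph{moderate growth}, meaning that
\begin{equation}\label{mod}
\int^\infty r^{1-n}\max_{\rho\le|x|\le r}\big(1+|\nabla u|^2\big)\,dr<\infty
\end{equation}
for some $\rho$ (Theorem \ref{t1}). This holds if $|\nabla u|=O(|x|^\kappa)$ with $0\le\kappa<(n-2)/2$, and so for every solution when $3\le n\le7$. It also holds, in any dimension, if the graph has a tangent cylinder over a strictly stable, strictly minimizing cone with an isolated singularity, since Theorem 5 of \cite{Si3} then allows any $\kappa>(n-3)/2$. This covers the examples of \cite{BDG,Si3}, and the condition persists when dummy variables are added.

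We then solve the EDP in the generalized sense, for arbitrary data and any prescribed entire solution of moderate growth, and describe the resulting foliation (Theorem \ref{t2}). The two theorems parallel those of L. Caffarelli and Y. Y. Li \cite{CL} for the Monge--Amp\`ere equation, where the models are quadratic polynomials. For $3\le n\le7$ we obtain all solutions of \eqref{EDP} and prove that they form a compact set (Theorem \ref{t3}). Finally, we show that in every dimension most data admit no classical solution (Theorem \ref{t4}). The last two results need no hypothesis at infinity.

The main difficulty is that, along an end with unbounded gradient, the equation for the difference of two solutions is not uniformly elliptic, and catenoids no longer serve as barriers. We replace them by an integral estimate on the graph, which requires no information on the singularities of its tangent cones.

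\section{Fundamental estimates}

From now on $n\ge3$, and a solution is a $C^2$ function $v$ with $\mathcal M(v)=0$. We denote its graph by $\Sigma_v$ and set
\[
W_v=\sqrt{1+|\nabla v|^2},\qquad Tv=\frac{\nabla v}{W_v},\qquad N_v=\frac{(-\nabla v,1)}{W_v}.
\]
Balls of $\R^n$ are written $B_r(x)$, with $B_r=B_r(0)$, and balls of $\R^{n+1}$ are written $\B_r(X)$. The vertical unit vector is $\e$. Functions of $x$ are also regarded as functions on $\Sigma_v$, where $d\Hn=W_v\,dx$.

The fundamental solutions used in \cite{ABR} are the half catenoids
\[
\chi_\lambda(x)=\lambda\int_1^{|x|/\lambda}\frac{dt}{\sqrt{t^{2n-2}-1}}<\sigma_n\lambda,\qquad
\sigma_n:=\int_1^\infty\frac{dt}{\sqrt{t^{2n-2}-1}} .
\]
Let $v$ be a solution near $\{\lambda\le|x|\le R\}$. Since $\chi_\lambda$ has infinite slope at $\partial B_\lambda$, the functions $\chi_\lambda\pm v$ attain their maxima on $\partial B_R$. Hence
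\begin{equation}\label{cat}
\min_{\partial B_R}v-\sigma_n\lambda\le v\le\max_{\partial B_R}v+\sigma_n\lambda\quad\text{on }\partial B_\lambda .
\end{equation}
This estimate uses nothing about the inner boundary values. Our aim in this section is an estimate of the same kind, with a curved end in place of a horizontal hyperplane.

We first recall some known facts. If $v$ is a solution in a bounded $C^2$ domain $D$, testing the equation with the truncation of $v-t$ at $\pm s$ gives
\begin{equation}\label{area}
\Hn(\Sigma_v\cap\{|x_{n+1}-t|<s\})\le|D|+s\,\mathcal H^{n-1}(\partial D).
\end{equation}
Now let $v$ be a solution in $B_s(x)$ and $X=(x,v(x))$. Its subgraph minimizes perimeter. The density estimates for the area of the boundary and for the volume of each side (Ch.~5 of \cite{G}) give, with constants depending only on $n$,
\begin{gather}
cs^n\le\Hn(\Sigma_v\cap\B_s(X))\le Cs^n,\label{mono}\\
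|\{y\in B_s(x):\pm(v(y)-v(x))<s\}|\ge cs^n\quad\text{for each sign.}\label{dens}
\end{gather}
The function $\nu=1/W_v$ satisfies the Jacobi equation $\Delta\nu+|A|^2\nu=0$ on $\Sigma_v$, so it is superharmonic. The weak Harnack inequality of Bombieri and Giusti (Theorem 6 of \cite{BG}) provides $\beta=\beta(n)\in(0,1)$ such that
\begin{equation}\label{BG}
\Big(s^{-n}\int_{\Sigma_v\cap\B_{\beta s}(X)}\nu^{\frac n{n-1}}\,d\Hn\Big)^{\frac{n-1}n}\le C\inf_{\Sigma_v\cap\B_{\beta s}(X)}\nu .
\end{equation}

Let $u$ be a solution in $\{|x|\ge\rho\}$, $\rho>0$. By \cite{Si1}, either $\nabla u$ is bounded, or every tangent cone of $\Sigma_u$ at infinity is a cylinder $\mathcal C\times\R$ over a singular minimizing hypercone $\mathcal C\subset\R^n$. We say that $u$ has \emph{smooth links} if $\nabla u$ is bounded or all these cones $\mathcal C$ are smooth away from the origin. By the regularity theory of minimizing hypersurfaces, this is always the case for $n\le8$. We set
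\[
\omega(r)=\max_{\rho\le|x|\le r}W_u,\qquad G(r)=G_u(r)=\int_r^\infty\omega(s)^2s^{1-n}\,ds .
\]
Moderate growth means that $G$ is finite. In that case $G$ decreases to $0$ and, since $\omega$ is nondecreasing,
\begin{equation}\label{om}
\omega(r)^2\le(n-2)\,r^{n-2}G(r).
\end{equation}

The next lemma starts from an identity familiar from uniqueness theorems on unbounded domains (see \cite{CK}). The weight in its conclusion depends on only one of the two functions.

\begin{lemma}
Let $u,v$ be $C^1$ functions, $w=v-u$ and $Q=(Tv-Tu)\cdot\nabla w$. Let $g$ be the length of the gradient of $w$ on $\Sigma_u$. Then
\begin{equation}\label{alg}
\min\{g,g^2\}\le4W_uQ,\qquad|\nabla w|\le W_u+4W_u^2Q .
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=|N_u-N_v|$. From $(\nabla w,0)=W_uN_u-W_vN_v$ we get
\[
Q=\tfrac12(W_u+W_v)\delta^2,\qquad g\le W_v\delta .
\]
If $W_v\le2W_u$, then $Q\ge g^2/(2W_v)\ge g^2/(4W_u)$. Otherwise the last components of the normals give $\delta\ge1/(2W_u)$, so $Q\ge g\delta/2\ge g/(4W_u)$. The second inequality follows from the first, since $|\nabla w|\le W_ug$ and $g\le1+\min\{g,g^2\}$.
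\end{proof}

For $R>2\rho$, let $\mathcal V_R$ be the set of solutions $v$ in $\{\rho<|x|<R\}$ which are continuous up to $\partial B_R$ and equal to $u$ there. We extend them by $u$ outside $B_R$. No condition is imposed at $\partial B_\rho$.

\begin{proposition}
Let $u$ be a solution of moderate growth in $\{|x|\ge\rho\}$. There are constants $\rho_1>\rho$, $M$ and $C$, depending only on $u$ and $\rho$, with the following properties.

\emph{(a)} If $R\ge2\rho_1$ and $v\in\mathcal V_R$, then $|v-u|\le M$ in $\{|x|\ge\rho_1\}$.

\emph{(b)} Let $v$ be a locally uniform limit of functions $v_j\in\mathcal V_{R_j}$ with $R_j\to\infty$. Then $v$ has moderate growth, and $v-u\to0$ in the mean, that is,
\[
\lim_{r\to\infty}r^{-n}\int_{B_{2r}\setminus B_r}|v-u|\,dx=0 .
\]

\emph{(c)} If $u$ has smooth links, then so does every such limit $v$, and $|v-u|\le CG(|x|)$ in $\{|x|\ge\rho_1\}$.
\end{proposition}

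\begin{proof}
We write $\Sigma=\Sigma_u$ and $W=W_u$, and keep the notation of the Lemma.

\smallskip
\emph{Step 1. The set where $w$ is large has small area.} We claim that, for $v\in\mathcal V_R$, $k>0$, $t\in\R$ and $r\ge2\rho$,
\begin{equation}\label{meas}
\frac{\Hn\big(\Sigma\cap\B_r(t\e)\cap\{|x|>2\rho,\ |w|>2k\}\big)}{r^n}\le C\bigg(\sqrt{\frac{G(r)}k}+\frac{G(r)}r\bigg).
\end{equation}
Fix a smooth function $\zeta(x)\in[0,1]$ which vanishes near $\overline B_\rho$ and equals $1$ outside $B_{2\rho}$. Set
\[
\eta=k^{-1}\min\{(|w|-k)^+,k\},\qquad S_k=\{k<|w|<2k\}.
\]
The function $k\zeta\eta\operatorname{sgn}w$ is Lipschitz and has compact support in the annulus $\{\rho<|x|<R\}$. Testing $\operatorname{div}(Tv-Tu)=0$ with it and using $|Tv-Tu|\le2$, we obtain
\begin{equation}\label{en}
\int_{S_k}\zeta Q\,dx\le Ck .
\end{equation}
By \eqref{alg} it follows that
\begin{equation}\label{en2}
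\int_{\Sigma\cap S_k}\zeta\,W^{-2}\min\{g,g^2\}\,d\Hn\le Ck .
\end{equation}

We now use the vector field of the monotonicity formula, as in \cite{MS}. With $Y=X-t\e$, let $Z=Y/\max\{r,|Y|\}^n$. Its divergence on $\Sigma$ equals $nr^{-n}$ in $\B_r(t\e)$, and equals $n|Y|^{-n-2}(Y\cdot N_u)^2\ge0$ outside. Since $\Sigma$ is minimal, $\operatorname{div}_\Sigma(\zeta\eta Z)$ has integral zero. Therefore
\begin{equation}\label{fv}
nr^{-n}\int_{\Sigma\cap\B_r(t\e)}\zeta\eta\,d\Hn\le Cr^{1-n}+\frac1k\int_{\Sigma\cap S_k}\zeta|Z|g\,d\Hn .
\end{equation}
Note that $|x|\le|Y|$, whatever $t$ is. Hence \eqref{om} gives $|Z|W^2\le CG(r)/r$. Summing over dyadic shells and using \eqref{area}, we also have
\[
\int_\Sigma|Z|^2W^2\,d\Hn\le C\sum_{i\ge0}(2^ir)^{2-n}\omega(2^ir)^2\le CG(r).
\]
Split the last integral in \eqref{fv} into the parts where $g\le1$ and where $g>1$. By \eqref{en2} and the Cauchy--Schwarz inequality, the first is at most $C\sqrt{kG(r)}$. By \eqref{en2} again, the second is at most $CkG(r)/r$. Finally, $r^{1-n}\le CG(r)/r$ by \eqref{om}. This proves \eqref{meas}. By Fatou's lemma, \eqref{meas} also holds for the limits considered in (b).

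\smallskip
\emph{Step 2. Proof of} (a). Let $r>2\rho$ be large, $|x_0|=2r$ and $R\ge4r$. Apply \eqref{meas} with $k=1$, $t=u(x_0)$ and radius $3r$, and compare with \eqref{mono} in $\B_{r/2}(x_0,u(x_0))$. Since $G(3r)\to0$, for $r$ large there is a point $x_1\in B_{r/2}(x_0)$ with $|w(x_1)|\le2$.

Let $k\ge r+2+2\max_{r\le|x|\le3r}|u|$, and suppose that $w(x_0)\ge3k$. Apply \eqref{dens} to $v$ in $B_{r/2}(x_0)$ and in $B_{r/2}(x_1)$. It shows that each of the sets $\{w\ge2k\}$ and $\{w\le k\}$ has measure at least $cr^n$ in $B_r(x_0)$. The Poincar\'e inequality for $k^{-1}\min\{(w-k)^+,k\}$, followed by \eqref{alg} and \eqref{en}, gives
\[
cr^{n-1}\le\frac1k\int_{B_r(x_0)\cap S_k}|\nabla w|\,dx\le\frac{\omega(3r)|B_r|}k+C\omega(3r)^2 .
\]
By \eqref{om}, $\omega(3r)^2=o(r^{n-2})$. We can thus fix first $r$ and then $k$, independently of $v$ and $x_0$, so that this inequality fails. The case $w(x_0)\le-3k$ is excluded in the same way. Hence $|w|\le M:=3k$ on the sphere of radius $\rho_1:=2r$, and (a) follows from the maximum principle.

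\smallskip
\emph{Step 3. Proof of} (b). Let $|x|$ be large and $s=|x|/2$. Since $|w|\le M$, the projection to $\R^n$ of $\Sigma_v\cap\B_{\beta s}(x,v(x))$ contains that of $\Sigma\cap\B_{\beta s/2}(x,u(x))$. By \eqref{mono}, the latter has measure at least $cs^n/\omega(2|x|)$. The measure of the former is the integral of $1/W_v$ over $\Sigma_v\cap\B_{\beta s}(x,v(x))$, which is at most $Cs^n/W_v(x)$ by \eqref{BG}. Thus $W_v(x)\le C\omega(2|x|)$, and $v$ has moderate growth.

Now fix $k>0$. For $r$ large, cover $\Sigma\cap\{r\le|x|\le2r\}$ by balls $\B$ of radius $\beta r/2$, centered on this set, with overlap bounded in terms of $n$. By \eqref{meas}, the set $\Sigma\cap\B\cap\{|w|>2k\}$ has area at most $\delta(r)r^n$, where $\delta(r)\to0$ does not depend on $\B$. H\"older's inequality, \eqref{BG} and \eqref{mono} give
\[
\int_{\Sigma\cap\B\cap\{|w|>2k\}}\frac{d\Hn}W\le C\delta(r)^{1/n}\int_{\Sigma\cap\B}\frac{d\Hn}W .
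\]
Since $d\Hn/W=dx$, summation shows that $\{|w|>2k\}$ has measure at most $C\delta(r)^{1/n}|B_{3r}|$ in $B_{2r}\setminus B_r$. As $|w|\le M$ and $k$ is arbitrary, (b) follows.

\smallskip
\emph{Step 4. A mean value inequality.} Assume that $u$ has smooth links. We claim that
\begin{equation}\label{mv}
|w(x)|^{1/4}\le C|x|^{-n}\int_{\Sigma\cap\B_{|x|/2}(x,u(x))}|w|^{1/4}\,d\Hn
\end{equation}
whenever $|x|$ is large and $v$ is a solution in $B_{|x|/2}(x)$ with $|w|\le M$. It suffices to consider sequences $x_j$, $v_j$ with $r_j=|x_j|\to\infty$ and to find a constant which works along a subsequence. We pass to subsequences without further mention. Changing signs if necessary, we assume $u(x_j)\ge0$. Set
\[
u_j(y)=\frac{u(r_jy)-u(x_j)}{r_j},\qquad\tilde v_j(y)=\frac{v_j(r_jy)-u(x_j)}{r_j},
\]
and $w_j=\tilde v_j-u_j$. The subgraphs of $u_j$ converge to a set $E$ which minimizes perimeter off the vertical axis. By \eqref{area}, and since a line is removable, $E$ minimizes in $\R^{n+1}$. The points $(x_j/r_j,0)$ converge to a point $P\in\partial E$ off the axis.

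We show that $\partial E$ is smooth at $P$. This use of the Hardt--Simon foliation follows an idea of \cite{Si3}. If $\nabla u$ is bounded, the assertion is clear. Otherwise the subgraphs of $u(r_j\,\cdot)/r_j\ge u_j$ converge to $K\times\R$, where $\partial K$ is a minimizing cone, smooth off the origin. Thus $E\subset K\times\R$. Also $E\subset E+s\e$ for $s>0$. Entire minimizing boundaries are connected \cite{BG}, so the strict maximum principle of \cite{Si2} says that $\partial E$ and $\partial E+s\e$ are equal or disjoint.

If they are equal for some $s>0$, then $E=E'\times\R$ for a minimizing set $E'\subset K$. By Theorem 2.1 of \cite{HS}, the boundary of such a set is either $\partial K$ or a smooth hypersurface, so $P$ is a regular point. If they are disjoint for all $s>0$, then $P-\e$ is interior to $E$ and $P+\e$ is exterior to $E$. By the density estimates, the $u_j$ are then uniformly bounded near the projection of $P$. The interior gradient estimate shows again that $P$ is regular.

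Since $|w_j|\le M/r_j$, the subgraphs of $\tilde v_j$ also converge to $E$ near $P$. Take orthonormal coordinates $(\xi,z)$ centered at $P$, with the $z$-axis along the outer normal of $E$. By De Giorgi's regularity theorem, in a fixed neighborhood of $P$ the subgraphs of $u_j$ and $\tilde v_j$ are $\{z<h_j(\xi)\}$ and $\{z<\tilde h_j(\xi)\}$, where $h_j$ and $\tilde h_j$ converge smoothly to the same function. The difference $f_j=\tilde h_j-h_j$ solves a linear equation with uniformly elliptic and bounded coefficients. By the local maximum principle (Theorem 9.20 of \cite{GT}), on small fixed concentric discs $D'\Subset D$,
\begin{equation}\label{lmp}
\sup_{D'}|f_j|^{1/4}\le C\int_D|f_j|^{1/4}\,d\xi .
\end{equation}

It remains to compare $f_j$ with $w_j$. Let $\nu_j(\xi)$ be the value of $1/W_{\tilde v_j}$ at the point $(\xi,\tilde h_j(\xi))$. Harnack's inequality for the Jacobi equation gives numbers $\lambda_j>0$ with $\lambda_j\le\nu_j\le C\lambda_j$ on a fixed neighborhood of $\overline D$. The function $\Phi_j(\xi,z)=\tilde h_j(\xi)-z$ satisfies
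\[
-\partial_{\e}\Phi_j=\sqrt{1+|\nabla\tilde h_j|^2}\;\nu_j\in[\lambda_j,C\lambda_j].
\]
At $X=(\xi,h_j(\xi))$ we have $\Phi_j(X)=f_j(\xi)$ and $\Phi_j(X+w_j(X)\e)=0$. Integrating along this vertical segment, whose length tends to zero, we get
\[
\lambda_j|w_j(X)|\le|f_j(\xi)|\le C\lambda_j|w_j(X)| .
\]
The factor $\lambda_j$ cancels in \eqref{lmp}. Scaling back, we obtain \eqref{mv}.

\smallskip
\emph{Step 5. Proof of} (c). As $w$ is bounded near infinity, $u$ and $v$ have the same tangent cones there. Hence $v$ has smooth links. Let $|x|$ be large and $r=2|x|$. The domain of integration in \eqref{mv} lies in $\B_r(u(x)\e)$, so we can use \eqref{meas}. Only values $k\le M$ matter, and for them $G(r)/r\le C\sqrt{G(r)/k}$. Therefore
\[
|w(x)|^{1/4}\le C\int_0^\infty k^{-3/4}\min\Big\{1,\sqrt{G(r)/k}\Big\}\,dk\le CG(r)^{1/4}.
\]
This is the required estimate for large $|x|$. On the remaining bounded region it follows from (a).
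\end{proof}

\section{The results and their proofs}

Besides the maximum and tangency principles, we use the following compactness property. A locally bounded sequence of solutions has a subsequence which converges smoothly on compact subsets (Ch.~16 of \cite{GT}). Set $\Omega_R=\Omega\cap B_R$ for large $R$. If the solutions belong to $C^0(\overline\Omega)$ and their values on $\partial\Omega$ converge uniformly, then the subsequence converges uniformly on each $\overline\Omega_R$, by the maximum principle applied to differences.

We also need the relaxed form of the boundary condition (Ch.~14 and 15 of \cite{G}). Given continuous values on $\partial B_R$, the functional
\[
J_R(v)=\int_{\Omega_R}W_v\,dx+\int_{\partial\Omega}|v-\varphi|\,d\mathcal H^{n-1}
\]
has a unique minimizer among the functions of $W^{1,1}(\Omega_R)$ with these values. It is a bounded solution in $\Omega_R$, continuous up to $\partial B_R$. Minimizers depend monotonically on the data, as one sees by taking their maximum and minimum as competitors. A solution in $C^0(\overline\Omega_R)$ is the minimizer for its own boundary values.

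We call $u\in C^2(\Omega)$ a \emph{generalized solution} of the EDP if, for all large $R$, it minimizes $J_R$ for its own values on $\partial B_R$. Solutions of \eqref{EDP} are called \emph{classical}, and they are generalized solutions.

\begin{theorem}\label{t1}
Let $u$ be a solution of moderate growth outside a compact subset of $\R^n$, $n\ge3$. Let $U_R$ be the solution in $B_R$ which equals $u$ on $\partial B_R$. As $R\to\infty$, $U_R$ converges locally uniformly to an entire solution $U$ of moderate growth. The difference $u-U$ is bounded near infinity and tends to $0$ in the mean.

If $u$ has smooth links, in particular if $n\le8$, then so does $U$, and
\begin{equation}\label{rate}
|u(x)-U(x)|\le C\,G_u(|x|)\quad\text{for large }|x|.
\end{equation}
In this case $U$ is the only entire solution with $u-U\to0$ at infinity.
\end{theorem}

\begin{proof}
Choose $\rho$ so that $u$ is a solution in $\{|x|\ge\rho\}$. The solution $U_R$ exists and is smooth on $\overline B_R$, because the ball is convex \cite{GT}. Extended by $u$, it belongs to $\mathcal V_R$. By part (a) of the Proposition and the maximum principle in $B_{\rho_1}$, the $U_R$ are locally uniformly bounded. So every sequence $R_j\to\infty$ has a subsequence along which they converge to an entire solution. Parts (a), (b) and (c) give the stated properties of any such limit. The uniqueness assertion follows from the maximum principle.

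It remains to see that the limit does not depend on the sequence. Extend $u$ to a $C^2$ function on $\R^n$, so that $\mathcal M(u)$ has compact support. By convexity,
\[
a(R):=\int_{B_R}(W_{U_R}-W_u)\,dx\ge-\int\mathcal M(u)\,(U_R-u)\,dx\ge-C .
\]
For $R<R'$, the function $m=(U_R+U_{R'})/2$ is a competitor for $U_{R'}$. Hence
\[
0\le\int_{B_{R'}}(W_{U_R}+W_{U_{R'}}-2W_m)\,dx\le a(R)-a(R').
\]
Thus $a(R)$ converges, and the right side tends to $0$ as $R\to\infty$. By strict convexity, any two limits differ by a constant. The constant is zero, since both are asymptotic to $u$ in the mean.
\end{proof}

\begin{theorem}\label{t2}
Let $\Omega\subset\R^n$, $n\ge3$, be an exterior domain, let $\varphi\in C^0(\partial\Omega)$, and let $U$ be an entire solution of moderate growth. There are generalized solutions $u_c$, $c\in\R$, of the EDP, and constants $\rho_1$, $M$, $C$ depending only on $\Omega$ and $U$, such that:

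\emph{(i)} $|u_c-U-c|\le M$ in $\{|x|\ge\rho_1\}$, and $u_c-U-c\to0$ in the mean.

\emph{(ii)} $0<u_{c'}-u_c\le c'-c$ in $\Omega$ whenever $c<c'$. The graphs of the $u_c$ foliate an open subset of $\Omega\times\R$ which contains $\{|x|\ge\rho_1\}\times\R$.

\emph{(iii)} The set $I$ of those $c$ for which $u_c$ is classical is a compact interval, possibly empty or a point, of length at most $C$.

\emph{(iv)} If $U$ has smooth links, then $|u_c-U-c|\le CG_U(|x|)$ in $\{|x|\ge\rho_1\}$, and $u_c$ is the only generalized solution $u$ with $u-U\to c$ at infinity.

Among functions of moderate growth with smooth links, the map $U\mapsto u_0$ is a bijection from the entire solutions onto the generalized solutions of the EDP.
\end{theorem}

\begin{proof}
Take $\rho$ with $\R^n\setminus\Omega\subset B_\rho$, and apply the Proposition with $U$ in place of $u$. Let $u_{c,R}$ minimize $J_R$ with values $U+c$ on $\partial B_R$. Then $u_{c,R}-c\in\mathcal V_R$. By comparison,
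\begin{equation}\label{cmp}
|u_{c,R}-U-c|\le\max_{\partial\Omega}|\varphi-U-c|,
\end{equation}
and $0\le u_{c',R}-u_{c,R}\le c'-c$ for $c<c'$. Choose $R_j\to\infty$ such that $u_{c,R_j}$ converges locally uniformly in $\Omega$ for every rational $c$. It then converges for every real $c$, to a solution $u_c$.

For fixed large $R$, the minimizer of $J_R$ with values $u_c$ on $\partial B_R$ differs from $u_{c,R_j}$ by at most $\max_{\partial B_R}|u_c-u_{c,R_j}|$. It therefore equals $u_c$, so $u_c$ is a generalized solution.

The Proposition gives (i) and the estimate in (iv). By (i), $u_c\not\equiv u_{c'}$ for $c\ne c'$, so the strong maximum principle gives the strict inequality in (ii). Consequently $(x,c)\mapsto(x,u_c(x))$ is a homeomorphism of $\Omega\times\R$ onto an open set. By (i), this set contains $\{|x|\ge\rho_1\}\times\R$. The uniqueness in (iv) follows by comparison in $\Omega_R$, letting $R\to\infty$.

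By (ii), $I$ is an interval. It is closed because $c\mapsto u_c$ is continuous for uniform convergence on $\Omega$. Let $p$ be a point of $\partial\Omega$ farthest from the origin and let $c\in I$. Letting $\lambda\downarrow|p|$ in \eqref{cat}, we find
\begin{equation}\label{height}
\min_{\partial B_R}u_c-\sigma_n|p|\le\varphi(p)\le\max_{\partial B_R}u_c+\sigma_n|p|\qquad(R>|p|).
\end{equation}
For $R=\rho_1$ this gives $|c-\varphi(p)|\le M+\sigma_n|p|+\max_{\partial B_{\rho_1}}|U|$, which proves (iii).

Finally, if $U$ has smooth links, then $u_0$ has moderate growth and smooth links by the Proposition. Theorem \ref{t1} and (iv) show that $U\mapsto u_0$ is bijective.
\end{proof}

In the dimensions of Bernstein's theorem this accounts for all solutions. Moreover, the boundary data bound the slope at infinity of a classical solution.

\begin{theorem}\label{t3}
Let $\Omega\subset\R^n$, $3\le n\le7$, be an exterior domain and $\varphi\in C^0(\partial\Omega)$. For each affine function $\ell$ there is exactly one generalized solution $u_\ell$ with $u_\ell-\ell\to0$ at infinity, and there are no other generalized solutions.

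The set $\mathcal K(\varphi)$ of those $\ell$ for which $u_\ell$ is classical is compact, and it is bounded in terms of $\Omega$ and $\max|\varphi|$. It meets each line $\{\ell+c:c\in\R\}$ in an interval, possibly empty. The map $\ell\mapsto u_\ell$ is a homeomorphism from $\mathcal K(\varphi)$ onto the set of all solutions of \eqref{EDP}, with the topology of locally uniform convergence in $\overline\Omega$. The data $\varphi$ with $\mathcal K(\varphi)\ne\emptyset$ form a closed subset of $C^0(\partial\Omega)$.
\end{theorem}

\begin{proof}
In these dimensions every solution has bounded gradient near infinity, and entire solutions are affine. So the first assertion and the one about lines follow from Theorem \ref{t2}.

We now bound $\ell\in\mathcal K(\varphi)$. Let $\Sigma$, $\Pi$ and $\Gamma$ be the graphs of $u_\ell$, $\ell$ and $\varphi$. Choose $L$, depending only on $\Omega$ and $\max|\varphi|$, with $\Gamma\subset\B_L(0)$. Take orthonormal coordinates $(y,z)\in\R^n\times\R$ in which $\Pi=\{z=0\}$ and the old origin is $(0,z_0)$. Then $|y|<L$ and $|z-z_0|<L$ on $\Gamma$, and $z\to0$ at infinity on $\Sigma$. Set $b(y)=\sigma_nL-\chi_L(y)$. We claim that
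\begin{equation}\label{slab}
|z|\le b(y)\quad\text{on }\Sigma\cap\{|y|\ge L\}.
\end{equation}
Suppose, say, that $z-b(y)$ has a positive maximum $m$ on this set. Consider the complete catenoid whose lower half is $\{z=b(y)+m\}$. It avoids $\Gamma$, and $\Sigma$ touches it from the side containing its axis. By the tangency principle the whole catenoid lies in $\Sigma$. Its upper half then contradicts the definition of $m$.

Next, $|z_0|\le(\sigma_n+3)L$. Otherwise we may assume $z_0>(\sigma_n+3)L$, and we set $z_1=z_0-2L$. The set $\Sigma\cap\{|z-z_1|\le L\}$ is then compact and, by \eqref{slab}, contained in $\{|y|<L\}$. Since $\Sigma$ is connected, this set has a point with $z=z_1$. The function $|y|^2-(n-1)(z-z_1)^2$ is subharmonic on every minimal hypersurface. It is nonnegative at that point and negative on $\Sigma\cap\{|z-z_1|=L\}$, which is impossible.

The projection $y\colon\Sigma\cap\{|y|>L\}\to\{|y|>L\}$ is proper by \eqref{slab}. For large $|y|$, the segment $\{y\}\times[-\sigma_nL,\sigma_nL]$ lies in $\Omega\times\R$, contains the whole fiber, and joins the two sides of $\Sigma$. So the projection has odd degree and is onto. Thus each point $(y,0)\in\Pi$ with $|y|>L$ is within distance $b(y)$ of $\Sigma$.

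Fix a ball $B_{2\delta}(x_0)$ disjoint from $\Omega$. For $x\in B_\delta(x_0)$, the point $(x,\ell(x))\in\Pi$ has distance at least $\delta$ from $\Sigma$. Its coordinate $y$ therefore satisfies $|y|\le L$ or $b(y)\ge\delta$. Since $b\to0$ at infinity,
\[
|\ell(x)|\le|y|+|z_0|\le C(n,L,\delta)\quad\text{in }B_\delta(x_0).
\]
This bounds all the coefficients of $\ell$.

Finally, let $\varphi_j\to\varphi$ uniformly, let $\ell_j\in\mathcal K(\varphi_j)$, and let $u_j$ be the corresponding solutions. We have $|u_j-\ell_j|\le\max_{\partial\Omega}|\varphi_j-\ell_j|$. Along a subsequence, $\ell_j\to\ell$ and $u_j$ converges locally uniformly in $\overline\Omega$ to a solution $u$ of \eqref{EDP} with $u-\ell$ bounded. Estimate \eqref{slab} passes to the limit, so $u-\ell\to0$ and $u=u_\ell$. This proves that $\mathcal K(\varphi)$ is compact and that the solvable data form a closed set. It also shows that the bijection $\ell\mapsto u_\ell$ is continuous on $\mathcal K(\varphi)$, hence a homeomorphism.
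\end{proof}

The last theorem confirms the nonexistence expected in \cite{ABR}. Its proof adapts the quadratic nondegeneracy argument of the obstacle problem \cite{C}. For the link between that problem and the boundary behavior of minimal graphs, see \cite{DDF}.

\begin{theorem}\label{t4}
Let $\Omega\subset\R^n$, $n\ge3$, be any exterior domain. The set of data $\varphi$ for which \eqref{EDP} has a solution, whatever its behavior at infinity, is nowhere dense in $C^0(\partial\Omega)$. In particular, there are polynomial data, arbitrarily small on $\partial\Omega$, with no solution.
\end{theorem}

\begin{proof}
Let $p$ be a point of $\partial\Omega$ farthest from the origin, and let $\delta$ be the signed distance to $\partial\Omega$, positive in $\Omega$. The Hessian of $\delta+\delta^2$ is positive definite at $p$. So there are a ball $B$ centered at $p$ and a positive multiple $d$ of this function such that $\nabla^2d\ge2n\,\mathrm{Id}$ in $B$ and $\Omega\cap B=\{x\in B:d(x)>0\}$. On every minimal hypersurface in $B\times\R$ we then have
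\begin{equation}\label{sub}
\Delta d\ge2n .
\end{equation}
Fix a unit vector $\xi$ tangent to $\partial\Omega$ at $p$. Shrink $B$ so that $x\cdot\xi$ has no critical point on $\partial\Omega\cap B$.

Suppose that the solvable data are dense in the ball of center $\varphi$ and radius $2\varepsilon$ of $C^0(\partial\Omega)$. There are then classical solutions $u_j$ whose boundary values are within $1/j$ of $\varphi+\varepsilon\sin(j\,x\cdot\xi)$. Let $\Sigma_j$ be their graphs. Every point of
\[
V=\{(x,t):x\in\partial\Omega\cap B,\ |t-\varphi(x)|<\varepsilon\}
\]
is the limit of a sequence $X_j\in\Sigma_j$.

By \eqref{area}, along a subsequence the area measures of $\Sigma_j$ converge in the open set $\Omega\times\R$ to a measure $\mu$, which is finite on bounded sets. Let $S\subset\Omega\times\R$ be its support, and extend $\mu$ by zero to $\R^{n+1}$. We have $\mu(V)=0$ and $\Hn(V)>0$. The density theorem (\S3 of \cite{Si0}) therefore gives a point $X\in V$ with
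\begin{equation}\label{zero}
\lim_{r\to0}r^{-n}\mu\big(\overline\B_r(X)\big)=0 .
\end{equation}
For small $r$, let $h(r)$ be the supremum of $d$ on $S\cap\overline\B_r(X)$.

Take $X_j\in\Sigma_j$ converging to $X$. By \eqref{sub}, the function $d-|\cdot-X_j|^2$ is subharmonic on $\Sigma_j\cap\B_r(X_j)$. It is positive at $X_j$ and nonpositive on $\partial\Sigma_j$. Hence $d>r^2$ at some point of $\Sigma_j\cap\partial\B_r(X_j)$. By \eqref{mono}, any accumulation point of these points belongs to $S$. Thus
\begin{equation}\label{nondeg}
h(r)\ge r^2 .
\end{equation}

On the other hand, for $\tau>0$ the function $(d-\tau)^+$ is subharmonic on $\Sigma_j\cap(B\times\R)$ and vanishes near $\partial\Sigma_j$. So the mean value inequality of \cite{MS} applies to it. Letting $\tau\to0$, we get
\[
d(Y)\le Cr^{-n}\int_{\Sigma_j\cap\B_r(Y)}d\;d\Hn\qquad\text{for }Y\in\Sigma_j\text{ near }X .
\]
We may let $j\to\infty$, because the areas are bounded and $d$ vanishes on $\partial\Omega\times\R$. The result is
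\[
h(r)\le Cr^{-n}\mu\big(\overline\B_{2r}(X)\big)\,h(2r).
\]
By \eqref{zero}, $h(r)\le h(2r)/8$ for all small $r$. Hence $h(r)=O(r^3)$, which contradicts \eqref{nondeg}. The last assertion follows from the density of polynomials.
\end{proof}

\noindent\textbf{Remarks.}

\noindent(a) For $U=0$ and $\varphi=0$, the classical leaves of Theorem \ref{t2} include the solutions of finite boundary slope constructed in \cite{ABR}. Since $I$ is closed, their limit is also classical. It is therefore continuous on $\overline\Omega$, which answers the question in Remark (a) of \cite{ABR}. This particular point needs only the maximum principle.

For $U=0$ and arbitrary $\varphi$, center the coordinates at the smallest ball containing $\partial\Omega$, of radius $\varrho$, and let $R\to\infty$ in \eqref{height}. We get $|c-\varphi(p)|\le\sigma_n\varrho$ for all $c\in I$ and $p\in\partial\Omega\cap\partial B_\varrho$. This extends the upper height estimate of \cite{ABR} to all data.

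\smallskip
\noindent(b) The interval $I$ is nondegenerate for small Lipschitz data. By a theorem of G. Williams \cite{W}, the Dirichlet problem in a bounded $C^2$ domain is classically solvable for data with Lipschitz constant at most $K$, $0<K<1/\sqrt{n-1}$, whose oscillation is small in terms of $K$ and the domain. Fix a large $R$. Suppose that $\operatorname{Lip}\varphi\le K$, $|\varphi|\le\varepsilon$, $|c|\le\varepsilon$, and $|U|\le\varepsilon$ in $B_R$. By \eqref{cmp}, $|u_c|\le5\varepsilon$ on $\partial B_R$. For small $\varepsilon$, $u_c$ is thus trapped between the classical solutions in $\Omega_R$ with values $\varphi$ on $\partial\Omega$ and $\pm5\varepsilon$ on $\partial B_R$. Hence $[-\varepsilon,\varepsilon]\subset I$.

This applies to $U(x)=\lambda F(x/\lambda)$ for large $\lambda$, where $F$ is the solution of \cite{BDG} in $\R^8$. Indeed $F(0)=0$, $\nabla F(0)=0$ and $|\nabla F|=O(|x|^2)$ \cite{Si3}. So every exterior domain of $\R^8$ carries a foliation by classical solutions with zero boundary values and
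\[
u_c=U+c+O(|x|^{-2}).
\]

\smallskip
\noindent(c) Catenoids show that the rate \eqref{rate} is optimal for ends of bounded slope. For $n=2$ the integral in \eqref{mod} always diverges, and the catenoid is not at bounded distance from any entire solution. For $n\ge8$ we do not know whether every exterior solution has moderate growth. A positive answer would in particular imply the conjectured polynomial growth of entire solutions. We also do not know whether the convergence in Theorem \ref{t1} is pointwise when the links are singular, which can occur only for $n\ge9$.

\end{document}
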